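\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\vphi}{\varphi}
\newcommand{\UP}{A^{\mathrm{up}}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\GG}{\mathbb{G}}

\title{Positional Payoffs without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How are positionally determined payoffs on finite graphs built? For continuous payoffs, Kozachinskiy showed that they are the prefix-monotone ones, and that they all come from non-decreasing contractions of a compact set of reals. We give a description that needs no assumption on the payoff. On ultimately periodic words, positionally determined payoffs are exactly those that come from non-decreasing maps of a linear order whose compositions all have an attracting fixed point.

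It follows that Bellman's equations and strategy improvement apply to every positionally determined payoff. On the way we prove Kozachinskiy's conjecture that every prefix-independent bi-positional winning condition agrees on periodic words with an energy condition over a totally ordered group. We also show that some positionally determined payoffs do not reduce to continuous ones.
\end{abstract}

\section{Introduction}

We consider games in which two players, Max and Min, move a token along the edges of a finite directed graph forever. Edges carry letters of a finite alphabet $A$, so a play spells an infinite word. A \emph{payoff} $\vphi\colon A^\omega\to\mathbb{R}$ tells how much Min pays to Max for this word. The payoff is \emph{positionally determined} if, in every graph, both players can play optimally by fixing one out-going edge in each of their nodes. Parity, mean and discounted payoffs are the standard examples.

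Gimbert and Zielonka gave a sufficient condition for positional determinacy~\cite{GZ04}, and then a necessary and sufficient one~\cite{GZ05}. These conditions allow one to test a given payoff, but they do not say how to produce all positionally determined payoffs. Kozachinskiy~\cite{K23} did this for \emph{continuous} payoffs. He proved that such a payoff is positionally determined if and only if it is \emph{prefix-monotone}: no two prefixes order a pair of infinite words in opposite ways. He also proved that such payoffs are obtained by composing non-decreasing contractions, one for each letter, as in the discounted payoff. This gave Bellman's equations, strategy improvement and a subexponential algorithm. He asked whether these techniques work for all positionally determined payoffs, and how to describe the prefix-independent ones. For the last question he later proposed an answer~\cite{K24}: on periodic words, prefix-independent bi-positional winning conditions should be energy conditions over totally ordered groups. To our knowledge, the questions and the conjecture have remained open.

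More is known when positionality is required on \emph{infinite} graphs. Then prefix-independent bi-positional conditions are parity conditions~\cite{CN06}; see~\cite{CO26} for conditions that are not prefix-independent. This requirement is much stronger, as it already excludes the mean payoff. Ohlmann characterized positionality for one player on infinite graphs, in the presence of a neutral letter, by monotone universal graphs~\cite{O23}. He also studied strategy improvement for valuations given by such graphs~\cite{O21}.

\medskip

We remove continuity from the results of~\cite{K23}. Call a family of non-decreasing maps $f_a$, $a\in A$, of a linear order an \emph{attracting base} if each non-empty composition of them has a fixed point, moves smaller points up, and moves larger points down. Such a base assigns a point to every ultimately periodic word. Our main result (Theorem~\ref{thm:main}) says that a payoff is positionally determined if and only if two things hold. First, on ultimately periodic words it is a non-decreasing function of this point, for some attracting base. Second, in each graph its values on arbitrary paths are bounded by its values on ultimately periodic paths. The second requirement places no restriction on the values at ultimately periodic words.

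The difficulty is that a general payoff has many ties. The parity payoff, for example, takes only two values. The ties have to be broken consistently, as the valuation of V\"oge and Jurdzi\'nski~\cite{VJ00} does for parity games. We do this in three steps.
\begin{itemize}
\item \emph{One threshold.} We show that the sign of a cycle is always the sign of its weight in some totally ordered group. This proves the conjecture of~\cite{K24}. See Section~\ref{sec:groups}.
\item \emph{Two thresholds.} We interpolate between two such weightings, so that cycles lying between the thresholds acquire attracting fixed points. See Section~\ref{sec:nested}.
\item \emph{Dependence on prefixes.} We apply this to a graph whose nodes are the classes of tied words. See Section~\ref{sec:structure}.
\end{itemize}
The main result has the following consequences and limits.
\begin{itemize}
\item Every positionally determined payoff has a system of Bellman's equations with a unique solution, and strategy improvement finds this solution (Section~\ref{sec:str}).
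\item Attracting bases cannot be replaced by the contracting bases of~\cite{K23}, even within a single game graph (Section~\ref{sec:structure}).
\item Optimal strategies can be found in randomized subexponential time by comparing points of the base. With comparisons of the payoff alone, exponentially many queries may be needed (Section~\ref{sec:alg}).
\end{itemize}

\section{Preliminaries}

\subsection{Notation}
As usual, $A^*$, $A^+$ and $A^\omega$ are the sets of finite, non-empty finite and infinite words over $A$, and $\varepsilon$ is the empty word. We let $\UP=\{xu^\omega\mid x\in A^*,u\in A^+\}$ be the set of ultimately periodic words. For maps $f_a$ indexed by letters, we write $f_{a_1\ldots a_n}=f_{a_1}\circ\dots\circ f_{a_n}$.

In a linear order, $\cmp(x,y)$ equals $-1$, $0$ or $1$ when $x<y$, $x=y$ or $x>y$, respectively. We say that $x$ is \emph{between} $y$ and $z$ if $\min\{y,z\}\le x\le\max\{y,z\}$.

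A \emph{cycle} in a directed graph is a non-empty closed path, not necessarily simple, with a specified starting node. A \emph{lasso} is an infinite path $pc^\omega$, where $p$ is a finite path and $c$ is a cycle.

\subsection{Games}
Our definitions are those of~\cite{K23}. Let $A$ be a non-empty finite set. A \emph{game graph} has a finite set of nodes $V$, partitioned between Max and Min, and a set of edges $E\subseteq V\times A\times V$. Each node has an out-going edge. The word written on a path $p$ is $\lab(p)$. A \emph{payoff} is a bounded function $\vphi\colon A^\omega\to\mathbb{R}$. We abbreviate $\vphi(\lab(p))$ to $\vphi(p)$.

A strategy of a player selects the next edge after each finite path that ends in a node of this player. It is \emph{positional} if the edge depends only on that node. For a strategy $\sigma$ of Max, $\Val[\sigma](q)$ is the infimum of $\vphi$ over the infinite paths from $q$ that are consistent with $\sigma$. For a strategy $\tau$ of Min, $\Val[\tau](q)$ is the corresponding supremum. We always have $\Val[\sigma](q)\le\Val[\tau](q)$. If equality holds for all $q\in V$, then $(\sigma,\tau)$ is an \emph{equilibrium}, and both strategies are optimal from every node. A payoff is \emph{positionally determined} if each game graph has an equilibrium of positional strategies.

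\subsection{Totally ordered groups}
A totally ordered group is a group with a linear order that is preserved by multiplication on both sides. We use the following classical facts~\cite{Fuchs}. Free groups can be totally ordered. The convex subgroups of a totally ordered group form a chain under inclusion. Let $\langle\gamma\rangle$ denote the smallest \emph{convex} subgroup containing $\gamma$. If $\gamma\neq1$, then there is a non-zero non-decreasing homomorphism $h\colon\langle\gamma\rangle\to(\mathbb{R},+)$. It is unique up to a positive factor, and $h(\eta)\ne0$ if and only if $\langle\eta\rangle=\langle\gamma\rangle$. We call it a \emph{H\"older homomorphism}.

\section{Statement of the Main Result and the Necessary Conditions}

\begin{defi}
A non-decreasing map $f$ of a linearly ordered set $K$ to itself is \textbf{attracting} if for some $c\in K$ we have $\cmp(f(x),x)=\cmp(c,x)$ for all $x\in K$. Non-decreasing maps $f_a\colon K\to K$, $a\in A$, form an \textbf{attracting base} if $f_u$ is attracting for every $u\in A^+$. We denote the unique fixed point of $f_u$ by $\fix(u)$.
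\end{defi}

An attracting base \emph{induces} a function
\[\psi\colon\UP\to K,\qquad\psi(xu^\omega)=f_x(\fix(u)).\]
Let us check that $\psi$ is well defined. The right-hand side does not change if $u$ is replaced by a power. It does not change if $(x,aw)$ is replaced by $(xa,wa)$, because $f_a(\fix(wa))$ is a fixed point of $f_{aw}$. These two operations bring any two representations of a word to the same one. Clearly, $\psi(a\alpha)=f_a(\psi(\alpha))$.

\begin{defi}
A payoff $\vphi$ is \textbf{lasso-bounded} if for every game graph, every node $q$ and every infinite path $p$ from $q$ we have $\inf_L\vphi(L)\le\vphi(p)\le\sup_L\vphi(L)$, where $L$ ranges over the lassos from $q$.
\end{defi}

\begin{thm}\label{thm:main}
Let $A$ be a finite set and $\vphi\colon A^\omega\to\mathbb{R}$ be any payoff. The following are equivalent.
\begin{itemize}
\item[\textbf{(a)}] $\vphi$ is positionally determined.
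\item[\textbf{(b)}] $\vphi$ is lasso-bounded, and for all $x,y\in A^*$, $u,v\in A^+$ and $\alpha,\beta\in\UP$:
\begin{itemize}
\item[(M)] if $\vphi(x\alpha)>\vphi(x\beta)$, then $\vphi(y\alpha)\ge\vphi(y\beta)$;
\item[(B1)] $\vphi(xu\alpha)$ is between $\vphi(x\alpha)$ and $\vphi(xu^\omega)$;
\item[(B2)] $\vphi(x(uv)^\omega)$ is between $\vphi(xu^\omega)$ and $\vphi(xv^\omega)$.
\end{itemize}
\item[\textbf{(c)}] $\vphi$ is lasso-bounded, and on $\UP$ we have $\vphi=\chi\circ\psi$, where $\psi$ is induced by an attracting base on some set $K\subseteq\mathbb{Q}\cap[0,1]$ and $\chi\colon K\to\mathbb{R}$ is non-decreasing.
\end{itemize}
\end{thm}

Condition (b) is a version, for individual words, of the monotonicity and selectivity of Gimbert and Zielonka~\cite{GZ05}. The new content of the theorem is (c). We prove (a)$\implies$(b) now, (c)$\implies$(a) in Section~\ref{sec:str}, and (b)$\implies$(c) in Sections~\ref{sec:groups}--\ref{sec:structure}.

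\begin{proof}[Proof of (a)$\implies$(b)]
Take any graph and give all its nodes to one player. A positional strategy of this player produces a lasso. Hence, $\vphi$ is lasso-bounded.

For (M), take a node $q$ of Max with two disjoint lassos, labeled by $\alpha$ and $\beta$, and with two incoming paths, labeled by $x$ and $y$. If (M) fails, then neither choice in $q$ is optimal from the starting nodes of both paths.

For (B1), let a path labeled by $x$ lead to a node $q$ that has a cycle labeled by $u$ and a lasso labeled by $\alpha$. Positional strategies produce only $xu^\omega$ and $x\alpha$, while $xu\alpha$ can also be produced. Giving $q$ first to Max and then to Min yields the two inequalities. For (B2), replace the lasso by a cycle labeled by $v$.
\end{proof}

For $\alpha,\beta\in\UP$, write $\alpha\preceq\beta$ if $\vphi(x\alpha)\le\vphi(x\beta)$ for all $x\in A^*$. This preorder is preserved by prepending letters. Condition (M) says that it is total. Given (M), the other two conditions say that, with respect to $\preceq$, the word $u\alpha$ is between $\alpha$ and $u^\omega$, and $(uv)^\omega$ is between $u^\omega$ and $v^\omega$.

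Theorem~\ref{thm:main} contains the main theorem of~\cite{K23}, by the following observation.

\begin{prop}
For a continuous payoff, (b) is equivalent to prefix-monotonicity, that is, to (M) for all $\alpha,\beta\in A^\omega$.
\end{prop}
\begin{proof}
By continuity, a violation of (M) survives when $\alpha$ and $\beta$ are replaced by close ultimately periodic words. Conversely, let $\vphi$ be continuous and prefix-monotone. Every finite path extends to a lasso, so $\vphi$ is lasso-bounded. The sequence $\alpha,u\alpha,u^2\alpha,\ldots$ is $\preceq$-monotone and converges to $u^\omega$, which gives (B1). By (B1), the set of words between $u^\omega$ and $v^\omega$ is closed under prepending $u$ and $v$. So it contains all the words $(uv)^ku^\omega$, and also their limit $(uv)^\omega$.
\end{proof}

Next, lasso-boundedness does not restrict the values on $\UP$. Thus, every attracting base and every bounded non-decreasing $\chi$ do give a positionally determined payoff.

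\begin{lem}\label{lem:extend}
Every bounded function $\vphi_0\colon\UP\to\mathbb{R}$ extends to a lasso-bounded payoff.
\end{lem}
\begin{proof}
Say that $(G,q)$ \emph{reads} $\alpha$ if $\alpha$ labels a path from $q$ in the game graph $G$. Let $m(G,q)$ and $M(G,q)$ be the infimum and the supremum of $\vphi_0$ over the lassos from $q$. Define $\vphi(\alpha)$ as the infimum of $M(G,q)$ over all $(G,q)$ that read $\alpha$.

If $(G,q)$ reads $\alpha\in\UP$, then $\alpha$ labels a lasso from $q$. Also, some $(G,q)$ reads only $\alpha$. So $\vphi$ extends $\vphi_0$. Now let $(G,q)$ read an arbitrary $\alpha$. Then $\vphi(\alpha)\le M(G,q)$ by definition. If $(G',q')$ also reads $\alpha$, then the product of the two graphs has an infinite path from $(q,q')$, and hence a lasso. Therefore $m(G,q)\le M(G',q')$. This gives $m(G,q)\le\vphi(\alpha)$.
\end{proof}

\section{Strategy Improvement Argument}\label{sec:str}

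In this section we prove (c)$\implies$(a). We follow the scheme of Howard~\cite{Howard}, as adapted in~\cite{K23}, with the attracting property in place of limits.

Fix an attracting base on $K$, the induced function $\psi$, and a game graph. For an edge $e$, write $f_e=f_{\lab(e)}$. \emph{Bellman's equations} in $\x\in K^V$ are
\[\x_q=\max_{e=(q,a,r)}f_e(\x_r)\quad\text{for Max's nodes }q,\qquad\x_q=\min_{e=(q,a,r)}f_e(\x_r)\quad\text{for Min's nodes }q.\]
Call an edge $e=(q,a,r)$ \emph{rising} for $\x$ if $f_e(\x_r)\ge\x_q$, \emph{falling} if $f_e(\x_r)\le\x_q$, and \emph{tight} if it is both.

\begin{lem}\label{lem:rising}
If all edges of a lasso $L$ from $q$ are rising for $\x$, then $\psi(L)\ge\x_q$. If all are falling, then $\psi(L)\le\x_q$.
\end{lem}
\begin{proof}
Let $L=pc^\omega$, where $c$ starts at $r$, and let $u=\lab(c)$. In the first case $f_u(\x_r)\ge\x_r$. As $f_u$ is attracting, $\x_r\le\fix(u)$. Hence, $\x_q\le f_{\lab(p)}(\x_r)\le f_{\lab(p)}(\fix(u))=\psi(L)$. The second case is symmetric.
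\end{proof}

For positional strategies $\sigma$ and $\tau$, let $\x^{\sigma,\tau}_q$ be the value of $\psi$ on their play from $q$. The edges chosen by $\sigma$ and $\tau$ are tight for $\x^{\sigma,\tau}$. We order vectors coordinatewise.

Given $\sigma$, take $\tau$ for which $\x=\x^{\sigma,\tau}$ is minimal. We claim that all edges from Min's nodes are rising for $\x$. Otherwise, switch $\tau$ to such an edge $e=(q,a,r)$ that is not rising, and let $\x'$ be the new vector. All edges chosen by the new pair of strategies are falling for $\x$, so $\x'\le\x$ by Lemma~\ref{lem:rising}. Moreover, $\x'_q=f_e(\x'_r)\le f_e(\x_r)<\x_q$, contradicting minimality. By Lemma~\ref{lem:rising} again, $\x_q$ is the minimum of $\psi$ over the lassos from $q$ that are consistent with $\sigma$. We denote this vector by $\x^\sigma$.

\begin{lem}\label{lem:switch}
If $\x^\sigma$ does not solve Bellman's equations, then some edge $e$ from a Max's node is not falling for $\x^\sigma$. Switching $\sigma$ to any such edge gives a strategy $\sigma'$ with $\x^{\sigma'}\ge\x^\sigma$ and $\x^{\sigma'}\ne\x^\sigma$.
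\end{lem}
\begin{proof}
The equations hold in Min's nodes, and the edges of $\sigma$ are tight. This gives the first claim. All edges consistent with $\sigma'$ are rising for $\x^\sigma$, so $\x^{\sigma'}\ge\x^\sigma$ by Lemma~\ref{lem:rising}. If $e=(q,a,r)$, then $\x^{\sigma'}_q=f_e(\x^{\sigma'}_r)\ge f_e(\x^\sigma_r)>\x^\sigma_q$.
\end{proof}

\begin{prop}\label{prop:bellman}
Bellman's equations have exactly one solution $\x$. If $\vphi$ is as in (c), then any positional strategies $\sigma,\tau$ that choose only edges tight for $\x$ form an equilibrium for $\vphi$.
\end{prop}
\begin{proof}
There are finitely many positional strategies, so a solution $\x$ exists by Lemma~\ref{lem:switch}. Every node has a tight out-going edge. Take $\sigma,\tau$ as in the statement. All edges consistent with $\sigma$ are rising, and all edges consistent with $\tau$ are falling.

If $\x'$ is another solution, with strategies $\sigma',\tau'$, then Lemma~\ref{lem:rising} gives $\x\le\x^{\sigma,\tau'}\le\x'$. By symmetry, $\x=\x'$.

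Every lasso $L$ from $q$ consistent with $\sigma$ has $\vphi(L)=\chi(\psi(L))\ge\chi(\x_q)$. Apply lasso-boundedness to the graph of edges consistent with $\sigma$. We get $\Val[\sigma](q)\ge\chi(\x_q)$. In the same way, $\Val[\tau](q)\le\chi(\x_q)$.
\end{proof}

\section{The Prefix-Independent Case}\label{sec:groups}

\begin{defi}
Let $\Gamma$ be a directed graph with at most countably many nodes and edges; parallel edges are allowed. A set $P$ of cycles of $\Gamma$ is a \textbf{halfspace} if both $P$ and its complement are closed under cyclic shifts and under concatenation of cycles that start at the same node.

Let $g$ map the edges of $\Gamma$ to a totally ordered group, and extend it to paths multiplicatively. We say that $g$ \textbf{represents} $P$ if $g(u)>1$ for all $u\in P$ and $g(u)<1$ for all other cycles $u$.
\end{defi}

\begin{thm}\label{thm:groups}
Every halfspace is represented by some weights in a totally ordered group.
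\end{thm}

For a graph with one node and a set of loops $C$, a halfspace is a subset of $C^+$. Kozachinskiy~\cite{K24} showed that his conjecture is equivalent to this case of Theorem~\ref{thm:groups}, with $C$ finite. So we obtain:

\begin{cor}
Every prefix-independent bi-positional winning condition coincides on periodic words with an energy condition over a totally ordered group.
\end{cor}

For a prefix-independent payoff, (M) and (B1) are trivial, and (B2) says that the sets $\{u\mid\vphi(u^\omega)\ge t\}$ are halfspaces. Hence, Theorems~\ref{thm:main} and~\ref{thm:groups} also give:

\begin{cor}
A prefix-independent payoff $\vphi$ is positionally determined if and only if it is lasso-bounded and, for every $t\in\mathbb{R}$, the set $\{u\in A^+\mid\vphi(u^\omega)\ge t\}$ is represented by weights in a totally ordered group.
\end{cor}

We first prove Theorem~\ref{thm:groups} for one node. We attach to $P$ an ordered monoid, give its elements approximate inverses, and then break the remaining ties by a recursion. The order below, and the proof that it is total, go back to Colcombet and Niwi\'nski~\cite{CN06}. The use of idempotents to separate layers that behave like groups is inspired by Jenei's work on commutative residuated chains~\cite{Jenei}.

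\subsection{An ordered inverse monoid}
A \emph{sign function} on an alphabet $D$ is a map $s\colon D^*\to\{-1,1\}$ such that $s(xy)=s(yx)$ for all $x,y$, and $s(xy)=s(x)$ whenever $s(x)=s(y)$. A halfspace $P\subseteq C^+$ gives a sign function on $C$, equal to $1$ exactly on $P$.

Write $x\le y$ if $s(xw)\le s(yw)$ for all $w\in D^*$, and $x\sim y$ if $x\le y\le x$. This preorder is preserved by multiplication on both sides, and $s$ is constant on the classes of $\sim$. By the closure under concatenation,
\begin{equation}\label{eq:unit}
s(x)=1\implies x\ge\varepsilon,\qquad s(x)=-1\implies x\le\varepsilon.
\end{equation}
The preorder is total. Otherwise, we have $s(xw)=s(yw')=1$ and $s(yw)=s(xw')=-1$ for some words. Then $xw\cdot yw'$ has sign $1$, while its cyclic shift $wy\cdot w'x$ has sign $-1$.

\begin{lem}\label{lem:regular}
Every sign function on a countable alphabet $C$ extends to a sign function on $C\sqcup\{\bar a\mid a\in C\}$ such that $a\bar aa\sim a$ for all $a\in C$.
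\end{lem}
\begin{proof}
We add the letters $\bar a$ one at a time. Let $D$ be the current alphabet, and set
\[X_+=\{x\in D^*\mid s(ax)=1\},\qquad X_-=\{y\in D^*\mid s(ay)=-1\}.\]
Consider two rules for extending $s$ to words $w$ that may contain $\bar a$. In both, different occurrences of $\bar a$ are substituted independently.
\begin{itemize}
\item Rule 1: $s(w)=1$ if and only if some substitution of words from $X_-$ for $\bar a$ gives a word of sign $1$.
\item Rule 2: $s(w)=-1$ if and only if some substitution of words from $X_+$ for $\bar a$ gives a word of sign $-1$.
\end{itemize}
Substitutions in a product are pairs of substitutions in its factors. So each rule defines a sign function. Each rule also preserves all relations $x\le y$ between words of $D^*$, as one sees by substituting in the context $w$.

Suppose that for every $x\in X_+$ there is $y\in X_-$ with $s(ayax)=1$. Then use Rule 1. We have $s(a\bar a)=-1$, so $a\bar aa\le a$ by~\eqref{eq:unit}. Conversely, let $s(aw)=1$. Some substitution turns $w$ into a word $x\in X_+$. The corresponding $y$ shows that $s(a\bar aaw)=1$.

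Otherwise, there is $x_0\in X_+$ with $s(ax_0ay)=-1$ for all $y\in X_-$. Then use Rule 2. We have $s(a\bar a)=1$, so $a\bar aa\ge a$. If $s(aw)=-1$, then some substitution turns $w$ into a word $y\in X_-$, and $x_0$ shows that $s(a\bar aaw)=-1$.

Finally, take the union of all the extensions. Each word appears at a finite stage, so the result is a sign function, and the relations $a\bar aa\sim a$ remain true.
\end{proof}

The classes of $\sim$ over the extended alphabet form a totally ordered monoid. Let $B=C\sqcup\{a^{-1}\mid a\in C\}$, with $(a^{-1})^{-1}=a$. Define a homomorphism $w\mapsto[w]$ from $B^*$ to this monoid by sending $a$ to the class of $a$, and $a^{-1}$ to the class of $\bar aa\bar a$. Then $[bb^{-1}b]=[b]$ for all $b\in B$. Let $M$ be the image of $B^*$, and write $s(w)=s([w])$.

\begin{lem}\label{lem:monoid}
The monoid $M$ has the following properties.
\begin{enumerate}
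\item[(i)] Any two idempotents $e,f$ satisfy $ef=fe\in\{e,f\}$.
\item[(ii)] Each $x$ has a unique inverse $x^{-1}$ with $xx^{-1}x=x$ and $x^{-1}xx^{-1}=x^{-1}$. We have $(xy)^{-1}=y^{-1}x^{-1}$, and $e^{-1}=e$ for idempotents $e$.
\item[(iii)] If $xy=e$ is idempotent and $ex=e=ye$, then $x=e$ or $y=e$.
\item[(iv)] If $xy=e$ is idempotent, then $yx$ is idempotent and equals $x^{-1}ex$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use~\eqref{eq:unit}. Let $s(e)=s(f)=1$ and, say, $e\le f$. Then $f\le ef\le ff=f$, and likewise $fe=f$. Now let $s(e)\ne s(f)$ and, say, $s(ef)=s(fe)=s(e)$. If this sign is $1$, then $e\le e(ef)=ef\le e$ and $e\le(fe)e=fe\le e$. The cases with the opposite signs follow by reversing the inequalities.

(ii) Suppose that $xx'x=x$ and $yy'y=y$. The idempotents $x'x$ and $yy'$ commute, so $xy\cdot y'x'\cdot xy=xy$. By induction, every element of $M$ is regular. A regular monoid with commuting idempotents is an inverse monoid, and (ii) lists the basic properties of these~\cite[Section 5.1]{Howie}. Note that $[b]^{-1}=[b^{-1}]$.

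(iii) Set $f=x^{-1}x$ and $f'=yy^{-1}$. If $ff'=f$, then $e=ee^{-1}=xff'x^{-1}=xx^{-1}$, so $x=ex=e$. If $ff'=f'$, then $e=e^{-1}e=y^{-1}ff'y=y^{-1}y$, so $y=ye=e$.

(iv) For $t=yx$ we have $t^3=yeex=t^2$. So $t^2$ is idempotent, and (iii) applied to $t\cdot t$ gives $t=t^2$. Finally, $x^{-1}ex=x^{-1}x\cdot t=t\cdot x^{-1}x=t$.
\end{proof}

\subsection{Breaking ties}
Call a non-empty word $w=b_1\ldots b_n\in B^+$ \emph{flat} if $[w]$ is idempotent. By Lemma~\ref{lem:monoid}(iv), cyclic shifts of flat words are flat. A position $i$ of a flat word is \emph{critical} if
\[[b_i\ldots b_nb_1\ldots b_{i-1}]=[b_ib_i^{-1}].\]
By (iv), the left-hand side equals $x^{-1}[w]x$, where $x=[b_1\ldots b_{i-1}]$.

\begin{clm}
Every flat word has a critical position.
\end{clm}
\begin{proof}
Let $e=[w]$ and $x_i=[b_1\ldots b_i]$. Take the least $i\ge1$ with $x_ix_i^{-1}=e$; it exists because $x_n=e$. If $i=1$, then this position is critical. Otherwise, set $x=x_{i-1}$, $f=x^{-1}x$ and $f'=[b_ib_i^{-1}]$, so that $e=xf'x^{-1}$. If $ff'=f$, then $e=xx^{-1}$, contrary to the choice of $i$. So $ff'=f'$, and $x^{-1}ex=ff'f=f'$.
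\end{proof}

For a flat $w$, let $w^\circ$ be the word obtained by deleting all critical positions. Suppose that $k_+$ of these positions carry letters of $C$, and $k_-$ carry inverse letters. Set $\kappa(w)=s(w)(k_+-k_-)$. Define $\hat s\colon B^*\to\{-1,0,1\}$ by induction on the length: $\hat s(\varepsilon)=0$, and for non-empty $w$,
\[\hat s(w)=\begin{cases}s(w)&\text{if $w$ is not flat,}\\ \sgn\,\kappa(w)&\text{if $w$ is flat and }\kappa(w)\ne0,\\ \hat s(w^\circ)&\text{if $w$ is flat and }\kappa(w)=0.\end{cases}\]
Three properties follow directly. First, $\hat s$ is invariant under cyclic shifts, by induction. Second, $\hat s=s$ on $C^+$, because there $k_+>0=k_-$ for flat words. Third, $\hat s(bb^{-1})=0$, because both positions of $bb^{-1}$ are critical.

\begin{lem}\label{lem:add}
If $\hat s(u)\hat s(v)\ge0$, then $\hat s(uv)=\sgn(\hat s(u)+\hat s(v))$.
\end{lem}
\begin{proof}
We use induction on $|u|+|v|$. We may assume that $u,v$ are non-empty, and we may swap them. Let $x=[u]$ and $y=[v]$.

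\emph{Case 1: neither $x$ nor $y$ is idempotent.} Then $s(x)=s(y)=s(xy)$, and it suffices to show that $e=xy$ is not idempotent. Assume that it is. By~\eqref{eq:unit}, both $x$ and $y$ are between $1$ and $e$. So $ex$ and $ye$ are between $e$ and $ee=e$. This contradicts Lemma~\ref{lem:monoid}(iii).

In the remaining cases we may assume that $x=e$ is idempotent. If $y$ is idempotent too, then by Lemma~\ref{lem:monoid}(i) we may assume that $ey=e$.

\emph{Case 2: $ey\ne e$.} Then $y$ is not idempotent. Suppose that $f=ey$ is idempotent. Then $f=ff^{-1}=e\cdot yy^{-1}$. As $f\neq e$, we get $e\cdot yy^{-1}=yy^{-1}$. So $y=ey=f$, a contradiction. Thus, $uv$ is not flat.

If $s(ey)\ne s(y)$, then by~\eqref{eq:unit} the element $eye$ is both at least $e$ and at most $e$. But then $ey$ is idempotent. So $\hat s(uv)=s(y)=\hat s(v)\ne0$, as required.

\emph{Case 3: $ey=e$.} Now $uv$ is flat and $[uv]=e$. By Lemma~\ref{lem:monoid}(iv), a position of $u$ is critical in $uv$ exactly when it is critical in $u$. Consider a position of $v$, say $v=pbq$ with $b\in B$. It is critical in $uv$ exactly when
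\begin{equation}\label{eq:crit}
[p]^{-1}e[p]=[bb^{-1}].
\end{equation}
If $y=e$, then this means that it is critical in $v$. So $\kappa(uv)=\kappa(u)+\kappa(v)$ and $(uv)^\circ=u^\circ v^\circ$. If $\kappa(u)=\kappa(v)=0$, apply the induction hypothesis. Otherwise, $\kappa(u)$ and $\kappa(v)$ do not have opposite signs, and the claim follows.

If $y\ne e$, then~\eqref{eq:crit} is impossible. Indeed, it gives $[pb]=[p][p]^{-1}e[p][b]=e[pb]$, and hence $y=ey=e$. So $\kappa(uv)=\kappa(u)$ and $(uv)^\circ=u^\circ v$. If $\kappa(u)\ne0$, then $\hat s(uv)=\hat s(u)\ne0$. Otherwise, apply the induction hypothesis to $u^\circ$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups} for one node]
By Lemma~\ref{lem:add}, we have $\hat s(xbb^{-1}y)=\hat s(yx\cdot bb^{-1})=\hat s(xy)$. So $\hat s$ is a conjugation-invariant function on the free group $F$ over $C$. Since $\hat s(ww^{-1})=0$, Lemma~\ref{lem:add} gives $\hat s(w^{-1})=-\hat s(w)$. It also shows that $N=\hat s^{-1}(0)$ is a normal subgroup, that $\hat s$ is constant on its cosets, and that $\hat s^{-1}(1)$ is closed under multiplication. Hence, $\hat s^{-1}(1)$ is the positive cone of a total order on the group $F/N$. As $\hat s=s$ on $C^+$, the natural map $C\to F/N$ represents $P$.
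\end{proof}

\subsection{Arbitrary graphs}
\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $E$ be the set of edges of $\Gamma$. It suffices to find a halfspace $P'\subseteq E^+$ that agrees with $P$ on the cycles of $\Gamma$.

Let $T$ be the free group over the nodes of $\Gamma$, with a total order. For an edge $e$ from $p$ to $q$, set $t(e)=p^{-1}q\in T$. Take a word $w=e_1\ldots e_n\in E^+$, where $e_i$ goes from $p_i$ to $q_i$. If $t(w)\ne1$, we put $w$ in $P'$ exactly when $t(w)>1$.

Now let $t(w)=1$. Set $t_i=t(e_1\ldots e_i)$ and $m_i=t_{i-1}p_i^{-1}=t_iq_i^{-1}$. Then $t_0,m_1,t_1,\ldots,m_n,t_n$ is a closed walk in the Cayley tree of $T$. The elements $t_i$ have even length and the elements $m_i$ have odd length. The walk enters $m_i$ from $m_ip_i$ and leaves it for $m_iq_i$. In a tree, a walk can return to a vertex only along the edge by which it left. So for every $m\in\{m_1,\ldots,m_n\}$, the letters $e_i$ with $m_i=m$ form a cycle $w|_m$ of $\Gamma$. We put $w$ in $P'$ exactly when $w|_m\in P$ for the largest such $m$.

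If $w$ is a cycle of $\Gamma$, then $t(w)=1$ and all $m_i$ coincide. So $P'$ agrees with $P$ on cycles. A cyclic shift of $w$ conjugates $t(w)$. When $t(w)=1$, it multiplies all $m_i$ on the left by one element and shifts the cycles $w|_m$. Hence, it preserves membership in $P'$.

Finally, let $u,v$ be both in $P'$ or both outside it. If $t(u)\ne1$ or $t(v)\ne1$, then $t(uv)$ is strictly on the required side of $1$. Otherwise, for the largest $m$ of $uv$ we have $(uv)|_m=u|_m\,v|_m$. Each factor is either empty or is the cycle that decides the membership of its word. So $uv$ is on the same side as $u$ and $v$.
\end{proof}

\section{Nested Halfspaces}\label{sec:nested}

Fix a countable graph $\Gamma$. The goal of this section is the following statement.

\begin{prop}\label{prop:fiber}
Let $P\subseteq P'$ be halfspaces in $\Gamma$. There are a non-empty linearly ordered set $Y$ and non-decreasing maps $F_e\colon Y\to Y$, one for each edge $e$, such that for every cycle $u$:
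\begin{itemize}
\item if $u\in P$, then $F_u(y)>y$ for all $y\in Y$;
\item if $u\notin P'$, then $F_u(y)<y$ for all $y\in Y$;
\item if $u\in P'\setminus P$, then $F_u$ is attracting.
\end{itemize}
\end{prop}

Call a pair of halfspaces $P_1\subsetneq P_2$ a \emph{gap} if no halfspace lies strictly between them. We will use that the union and the intersection of a non-empty chain of halfspaces are halfspaces. The main work is to represent both sides of a gap in one group.

\begin{lem}\label{lem:gap}
For every gap $P_1\subsetneq P_2$ there are weights $g^-,g^+$ in one totally ordered group such that $g^-$ represents $P_1$, $g^+$ represents $P_2$, and $g^-(e)\le g^+(e)$ for all edges $e$. Moreover, $g^{\pm}(e_1)\cdots g^{\pm}(e_n)\ne1$ for every cycle $e_1\ldots e_n$ and every choice of signs.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:fiber} from Lemma~\ref{lem:gap}]
If $P=P'$, take $g$ from Theorem~\ref{thm:groups} and let $F_e(y)=g(e)y$.

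Next, let $P\subsetneq P'$ be a gap. Let $Y$ be the group from Lemma~\ref{lem:gap}, and set
\[F_e(y)=\max\big\{g^-(e)y,\ \min\{1,\ g^+(e)y\}\big\}.\]
Then $g^-(u)y\le F_u(y)\le g^+(u)y$, which gives the first two items. Let $u=e_1\ldots e_n\in P'\setminus P$. Expand $F_u(y)$ into an expression built with $\max$ and $\min$ from constants and from terms $\gamma y$, where $\gamma=g^\pm(e_1)\cdots g^\pm(e_n)\ne1$. Replace each term $\gamma y$ by $+\infty$ if $\gamma>1$, and by $-\infty$ if $\gamma<1$. The expression then evaluates to some $c\in Y\cup\{\pm\infty\}$ that does not depend on $y$. The function $\cmp(\cdot,y)$ commutes with $\max$ and $\min$, so $\cmp(F_u(y),y)=\cmp(c,y)$ for all $y$. For small enough $y$ we have $F_u(y)=g^+(u)y>y$. For large enough $y$ we have $F_u(y)=g^-(u)y<y$. Hence $c\in Y$, and $F_u$ is attracting.

In general, use Zorn's lemma to take a maximal chain of halfspaces between $P$ and $P'$. For $z\in P'\setminus P$, let $Q_1$ be the union of the members that do not contain $z$, and let $Q_2$ be the intersection of those that do. By maximality, $Q_1\subsetneq Q_2$ is a gap whose sides belong to the chain. The gaps obtained in this way are linearly ordered by inclusion. Let $Y$ be the disjoint union of the ordered sets constructed for these gaps, where gaps with larger halfspaces are placed \emph{lower}. Each $F_e$ acts on every part separately.

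A cycle from $P$ moves all points up, and a cycle outside $P'$ moves all points down. A cycle from $P'\setminus P$ is attracting on the part of its own gap. It moves the points of lower parts up and the points of higher parts down. So it is attracting on $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Assume that there are no such weights. We will construct a halfspace strictly between $P_1$ and $P_2$. Let $g_1$ and $g_2$ represent $P_1$ and $P_2$ in groups $\GG_1$ and $\GG_2$. The setting has a \emph{symmetry}: replace $(P_1,P_2)$ by the complements of $P_2$ and $P_1$, and reverse the orders of the groups.

\medskip
\textbf{Raising an edge.} Take an edge $a$ and $\delta\in\GG_1$ with $\delta>1$. Add an edge $a^+$ parallel to $a$. Let $Q$ be the set of cycles of the new graph whose weight exceeds $1$ for some $k\ge1$, when $a^+$ has weight $g_1(a)\delta^k$ and the old edges have weights $g_1$. This is an increasing union of halfspaces, and hence a halfspace. Let $P(a,\delta)$ be the set of cycles of $\Gamma$ that belong to $Q$ after every $a$ is replaced by $a^+$. It is a halfspace containing $P_1$.

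Suppose that $P(a,\delta)=P_2$, and let $g$ represent $Q$. Let $g^-=g^+=g$ on $\Gamma$, except that $g^+(a)=g(a^+)$. As $P_2\not\subseteq P_1$, we have $g(a^+)>g(a)$. So these weights satisfy the lemma, contrary to our assumption. Since $P_1\subsetneq P_2$ is a gap, we conclude that
\begin{equation}\label{eq:rigid}
P(a,\delta)=P_1\quad\text{or}\quad P(a,\delta)\not\subseteq P_2.
\end{equation}

\begin{clm}\label{clm:back}
For every cycle $w\notin P_1$ there is a closed path $\bar w$, possibly empty, such that $w\bar w\notin P_2$ and $g_1(w\bar w)\in\langle g_1(w)\rangle$.
\end{clm}
\begin{proof}
Let $w=a_1\ldots a_n$, $x_i=a_1\ldots a_i$ and $\gamma=g_1(w)^{-1}>1$. Fix $i$ and set $\delta=g_1(x_i)^{-1}\gamma g_1(x_i)$. Then $w\in P(a_i,\delta)$, as $k=2$ shows. By~\eqref{eq:rigid}, there is a cycle $c\in P(a_i,\delta)\setminus P_2$. It contains $r\ge1$ occurrences of $a_i$. Let $\eta_j$ be the $g_1$-weight of the prefix of $c$ that ends with the $j$th occurrence. For some $k$,
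\[(\eta_1\delta^k\eta_1^{-1})\cdots(\eta_r\delta^k\eta_r^{-1})\,g_1(c)>1.\]
If the $j$th factor is the largest of the first $r$, then $\delta^{kr}\eta_j^{-1}g_1(c)\eta_j>1$. Let $y_ia_i$ be the cyclic shift of $c$ that ends with the $j$th occurrence of $a_i$. Then $y_ia_i\notin P_2$ and $\delta^{-kr}<g_1(y_ia_i)<1$.

Set $\bar w=y_n\ldots y_1$. For both $g=g_1$ and $g=g_2$, we have
\[g(w\bar w)=\xi_n\cdots\xi_1,\qquad\text{where }\xi_i=g(x_i)\,g(y_ia_i)\,g(x_i)^{-1}.\]
For $g_2$, all $\xi_i$ are less than $1$. For $g_1$, all of them lie in $\langle\gamma\rangle$.
\end{proof}

Fix $z\in P_2\setminus P_1$. Claim~\ref{clm:back} gives a cycle $n$ with $zn\notin P_2$ and $g_1(n)\in\langle g_1(z)\rangle$. By symmetry, there is a cycle $p$ with $zp\in P_1$ and $g_2(p)\in\langle g_2(z)\rangle$. We have $g_1(p)>g_1(z)^{-1}>1$ and $g_2(n)<g_2(z)^{-1}<1$. Therefore,
\[\langle g_1(p)\rangle\supseteq\langle g_1(z)\rangle,\qquad\langle g_2(n)\rangle\supseteq\langle g_2(z)\rangle.\]
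If both inclusions were strict, then we would have $g_1(pn)>1$ and $g_2(pn)<1$, contradicting $P_1\subseteq P_2$. By symmetry, we may assume that $\langle g_1(p)\rangle=\langle g_1(z)\rangle$.

\medskip
\textbf{Levels.} A \emph{level} is a pair $(q,H)$, where $q$ is a node and $H=\langle g_1(u)\rangle=\langle g_1(v)\rangle$ for some cycles $u\in P_1$ and $v\notin P_1$ that start at $q$. We have just found a level, given by $p$ and $z$.

For a level $(q,H)$, let $W$ be the set of cycles at $q$ whose $g_1$-weight is in $H$. Let $h_1\colon W\to\mathbb{R}$ be the composition of $g_1$ with a H\"older homomorphism of $H$. It is additive and takes values of both signs. We establish five properties.

\emph{(1) For every $w\in W$ there is $w'\in W$ with $ww'\notin P_2$.} Take $v\in W$ with $h_1(wv)<0$, and apply Claim~\ref{clm:back} to $wv$.

\emph{(2) If $u\in W$ and $h_1(u)>0$, then $g_2(W)\subseteq\langle g_2(u)\rangle$.} Take $w\in W$, and $w'$ from (1). For large $k$, both $wu^k$ and $w'u^k$ are in $P_1\subseteq P_2$. So $g_2(u)^{-k}<g_2(w)<g_2(w')^{-1}<g_2(u)^k$.

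Thus, $\langle g_2(u)\rangle$ is the same for all $u\in W$ with $h_1(u)>0$. Let $h_2\colon W\to\mathbb{R}$ be the composition of $g_2$ with a H\"older homomorphism of this subgroup. Then $h_2(u)>0$ for all such $u$.

\emph{(3) If $h_1(w)\ge0$, then $h_2(w)\ge0$.} Take $u$ with $h_1(u)>0$. For every $k$ we have $h_1(uw^k)>0$, and hence $h_2(u)+kh_2(w)>0$.

\emph{(4) If $(q,H')$ is a level with $H'\subsetneq H$, then $h_1$ and $h_2$ vanish on its set of cycles $W'$.} This is clear for $h_1$. So $h_2\ge0$ on $W'$, by (3). By (1) for the smaller level, each $w\in W'$ has $w'\in W'$ with $h_2(w)+h_2(w')\le0$.

\emph{(5) The number $\mu=\inf\{h_2(u)/h_1(u)\mid u\in W,\ h_1(u)>0\}$ is positive.} By (1), applied to a cycle with $h_2>0$, there is $v\in W$ with $h_2(v)<0$. By (3), $h_1(v)<0$. Let $h_1(u)>0$. Apply (3) to the cycles $u^kv^l$ with $l/k\le h_1(u)/|h_1(v)|$. We get $h_2(u)/h_1(u)\ge h_2(v)/h_1(v)>0$.

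We rescale $h_2$ so that $\mu=1$. The pair $(h_1,h_2)$ is then determined by the level, up to a common positive factor.

\medskip
\textbf{An intermediate halfspace.} Fix a real $\theta>0$, the same for all levels. A level \emph{accepts} a cycle $w$ if $w\in W$ and $h_1(w)+\theta h_2(w)>0$. Let $P^\theta$ consist of $P_1$ and of all cycles accepted by some level. An accepted cycle has $h_1>0$ or $h_2>0$, so $P_1\subseteq P^\theta\subseteq P_2$. We check that $P^\theta$ is a halfspace.

\emph{Cyclic shifts.} Let $(q,H)$ accept $w=xy$, and let $q'$ be the endpoint of $x$. Set $H'=g_1(x)^{-1}Hg_1(x)$, and let $W'$ be the set of cycles at $q'$ with $g_1$-weight in $H'$. For $j=1,2$, $c\in W$ and $c'\in W'$, we have
\[g_j(yc^kx)=g_j(x)^{-1}g_j(wc^k)g_j(x),\qquad g_j(xc'^ky)=g_j(x)g_j(c')^kg_j(x)^{-1}g_j(w).\]
The first identity, for large $k$, shows that $(q',H')$ is a level. It also shows that the subgroup of $\GG_2$ from (2) for this level is the conjugate, by $g_2(x)$, of the one for $(q,H)$. Transport the two H\"older homomorphisms by these conjugations, and let $h_1',h_2'$ be the resulting functions on $W'$. Then $h_j'(yx)=h_j(w)$, and
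\[h_j'(yc^kx)=kh_j(c)+h_j(w),\qquad h_j(xc'^ky)=kh_j'(c')+h_j(w).\]
Letting $k\to\infty$, we see that the infimum in (5) is the same for both levels. So $(h_1',h_2')$ is correctly normalized, and $(q',H')$ accepts $yx$.

\emph{Concatenation in $P^\theta$.} Let $u,v\in P^\theta$ start at $q$ and not both lie in $P_1$. For each of them that is not in $P_1$, choose an accepting level, and let $(q,H)$ be the largest chosen one. Up to a cyclic shift of $uv$, we may assume that it accepts $u$. If $v\notin W$, then $v\in P_1$ and $g_1(v)$ exceeds all elements of $H$. So $uv\in P_1$. If $v\in W$, then $h_1(v)+\theta h_2(v)\ge0$: either $v$ is accepted by this level, or (3) or (4) applies. So $uv$ is accepted.

\emph{Concatenation in the complement.} Let $u,v\notin P^\theta$ start at $q$. Then $uv\notin P_1$, and both $g_1(u)$ and $g_1(v)$ are between $g_1(uv)$ and $1$. If a level accepted $uv$, then $u,v\in W$ by convexity. By additivity, this level would accept $u$ or $v$.

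It remains to choose $\theta$. At the level given by $p$ and $z$, we have $h_1(z)<0\le h_2(z)$ and $h_1(p),h_2(p)>0$. Take $z'=z^kp$ with $h_1(z')<0$. Then we can choose $\theta$ so that
\[\frac{h_2(z)}{|h_1(z)|}<\frac1\theta<\frac{h_2(z')}{|h_1(z')|}.\]
This level accepts $z'\notin P_1$, and does not accept $z$. Smaller levels do not contain $z$, and larger ones do not accept it, by (4). Thus, $P_1\subsetneq P^\theta\subsetneq P_2$, a contradiction.
\end{proof}

\section{The Structure of Positional Payoffs}\label{sec:structure}

\subsection{Constructing an attracting base}
\begin{proof}[Proof of (b)$\implies$(c) in Theorem~\ref{thm:main}]
Let $X$ be the set of equivalence classes of the total preorder $\preceq$ on $\UP$. It is countable and linearly ordered. Prepending a letter $a$ defines a non-decreasing map $d_a\colon X\to X$. Let $\pi(u)$ be the class of $u^\omega$. Then $d_u(\pi(vu))=\pi(uv)$. By (B1), $d_u(x)$ is between $x$ and $\pi(u)$. By (B2), $\pi(uv)$ is between $\pi(u)$ and $\pi(v)$. The maps $d_u$ may have fixed points other than $\pi(u)$, and we now get rid of them.

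Let $\Gamma$ be the graph with the set of nodes $X$ that has, for all $a\in A$ and $x\in X$, an edge $(a,x)$ from $d_a(x)$ to $x$. Its cycles correspond to pairs $(u,x)$ with $u\in A^+$ and $d_u(x)=x$. Set
\[P=\{(u,x)\mid\pi(u)>x\},\qquad P'=\{(u,x)\mid\pi(u)\ge x\}.\]
These sets and their complements are closed under concatenation, by (B2). A cyclic shift of $(uv,x)$ has the form $(vu,x')$, where $x'=d_v(x)$. The non-decreasing map $d_v$ sends $x,\pi(uv)$ to $x',\pi(vu)$, and $d_u$ sends them back. So $\cmp(\pi(uv),x)=\cmp(\pi(vu),x')$. Thus, $P\subseteq P'$ are halfspaces. Take $Y$ and $F_e$ from Proposition~\ref{prop:fiber}, and fix $y_0\in Y$.

Say that an edge $(a,x)$ \emph{merges from below} if $d_a(x')=d_a(x)$ for some $x'<x$. It \emph{merges from above} if this holds for some $x'>x$. Define $\hat F_e$ as follows. First apply $F_e$. Then take the maximum with $y_0$ if $e$ merges from below. Then take the minimum with $y_0$ if $e$ merges from above. Order $X\times Y$ lexicographically, and set
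\[f_a(x,y)=\big(d_a(x),\ \hat F_{(a,x)}(y)\big).\]
These maps are non-decreasing. Indeed, if $x<x'$ and $d_a(x)=d_a(x')$, then $\hat F_{(a,x)}\le y_0\le\hat F_{(a,x')}$.

No edge of a cycle from $P$ merges from above. To see this, shift the cycle so that the edge in question is the last one. We get $(u,x)\in P$, and $d_u(x')=x$ for some $x'>x$. But $d_u(x')\ge\min\{x',\pi(u)\}>x$. Symmetrically, no edge of a cycle outside $P'$ merges from below.

Now take $u\in A^+$ and $(x,y)\in X\times Y$. Let $x<\pi(u)$, so that $d_u(x)\ge x$. If $d_u(x)=x$, then $c=(u,x)$ is a cycle from $P$, and $\hat F_c(y)\ge F_c(y)>y$. In either case, $f_u(x,y)>(x,y)$. Symmetrically, $f_u(x,y)<(x,y)$ when $x>\pi(u)$.

Finally, let $x=\pi(u)$. Then $c=(u,x)\in P'\setminus P$, so $F_c$ is attracting. Let $y^*$ be its fixed point. Non-decreasing maps commute with $\max$ and $\min$. Hence $\hat F_c=R\circ F_c$, where $R$ is a composition of maxima and minima with constants. As $\cmp(\cdot,y)$ also commutes with them,
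\[\cmp(R(F_c(y)),y)=\cmp(R(y^*),y)\qquad\text{for all }y\in Y.\]
So $f_u$ is attracting, with the fixed point $(\pi(u),R(y^*))$.

We have obtained an attracting base. Let $\psi$ be the induced function. The first coordinate of $\psi(\alpha)$ is the class of $\alpha$. Therefore, $\vphi=\chi\circ\psi$ on $\UP$ for a non-decreasing $\chi$. The set $K=\psi(\UP)$ is closed under the maps $f_a$ and contains all the points $\fix(u)$, so we may restrict the base to it. Being countable, $K$ embeds into $\mathbb{Q}\cap[0,1]$ as an ordered set.
\end{proof}

\subsection{Continuous payoffs do not suffice}
Following~\cite{K23}, we say that $\vphi$ \emph{reduces to $\vphi'$ inside} a game graph if every equilibrium of positional strategies for $\vphi'$ in this graph is an equilibrium for $\vphi$. That paper gives a positionally determined payoff that does not reduce to multi-discounted payoffs. One may still hope that everything reduces to continuous positionally determined payoffs. This is false.

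\begin{prop}\label{prop:notcont}
There are a positionally determined payoff $\vphi$ over $A=\{a,b,c\}$ and a game graph inside which $\vphi$ reduces to no continuous positionally determined payoff.
\end{prop}
\begin{proof}
Order the free group over $a,b$ so that $ab>ba$. Set $g(a)=a$, $g(b)=b$ and $g(c)=(ab)^{-1}$. Let $\vphi(xu^\omega)$ be $1$ if $g(u)\ge1$, and $0$ otherwise. Extend $\vphi$ by Lemma~\ref{lem:extend}. It is positionally determined by Theorem~\ref{thm:main}.

Let $S_1$ and $S_0$ be the sets of the three suffixes of $(abc)^\omega$ and of $(bac)^\omega$, respectively. Then $\vphi$ equals $1$ on $S_1$ and $0$ on $S_0$. For each $(\alpha,\beta)\in S_1\times S_0$, our graph has a node of Max with two lassos, labeled by $\alpha$ and $\beta$. If $\vphi$ reduces to $\vphi'$ inside this graph, then $\vphi'(\alpha)>\vphi'(\beta)$ for all nine pairs.

Assume that $\vphi'$ is continuous and positionally determined. By~\cite[Sections 4--6]{K23}, it is a non-decreasing function of a continuous payoff $\psi$ that satisfies $\psi(\ell\alpha)=f_\ell(\psi(\alpha))$ for some continuous non-decreasing maps $f_\ell$, $\ell\in A$, of the compact set $\psi(A^\omega)$. Choose a real $t$ with $\max\psi(S_0)<t<\min\psi(S_1)$. Extend the maps $f_\ell$ to the convex hull $D$ of $\psi(A^\omega)$ by linear interpolation. As $\psi$ is uniformly continuous, the length of $f_w(D)$ is at most some $\epsilon_k$ for $|w|\ge k$, where $\epsilon_k\to0$.

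Set $y_0=\psi((bac)^\omega)$, $y_1=f_c(y_0)$ and $y_2=f_a(y_1)$. These points are below $t$, and $f_b(y_2)=y_0$. Take $x_0$ slightly below $\psi((abc)^\omega)$, and set $x_1=f_c(x_0)$, $x_2=f_b(x_1)$ and $x_3=f_a(x_2)$. By continuity, these points are above $t$. Also $x_3>x_0$, because the iterates of $x_0$ under $f_{abc}$ converge to $\psi((abc)^\omega)$. Each $f_\ell$ maps the interval $I_\ell$ onto $J_\ell$, where
\begin{align*}
I_a&=[y_1,x_2],&I_b&=[y_2,x_1],&I_c&=[y_0,x_0],\\
J_a&=[y_2,x_3],&J_b&=[y_0,x_2],&J_c&=[y_1,x_1].
\end{align*}
If we cut the three intervals $I_\ell$ at $t$, the six pieces fit into the three intervals $J_\ell$ and leave exactly $[x_0,x_3]$ uncovered.

We maintain, in each $I_\ell$, a finite family of segments with disjoint interiors. Each segment $Q$ carries a word $w$, and its \emph{mass} is the length of $f_w(Q)$. The families are empty at first. One round consists of three steps.
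\begin{enumerate}
\item Cut the segments at $t$, and move them to the intervals $J_\ell$ together with the six pieces.
\item Add the segment $[x_0,x_3]$, with the empty word, to $J_a$.
\item Replace each segment $[r,r']$ of $J_\ell$, carrying $w$, by the segment between the least $f_\ell$-preimages of $r$ and $r'$ in $I_\ell$, carrying $w\ell$.
\end{enumerate}
Cutting and replacing preserve mass, and each round creates at most four new segments. After $2k$ rounds there are at most $8k$ segments. Those that descend from the segments added in the first $k$ rounds have total mass $k(x_3-x_0)$, and carry words of length at least $k$. So $x_3-x_0\le8\epsilon_k$ for all $k$, a contradiction.
\end{proof}

\section{Subexponential-time Algorithm}\label{sec:alg}

We now extend the algorithm of~\cite{K23} from continuous to arbitrary positionally determined payoffs. Like that algorithm, ours relies on the following result.

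\begin{thm}[{Bj\"orklund and Vorobyov~\cite[Theorem 5.1]{BV05}}]\label{thm:BV}
Let $S_1,\ldots,S_d$ be non-empty finite sets of total size $m$, and let $\Phi\colon\prod_iS_i\to\mathbb{R}$. Call two points neighbors if they differ in exactly one coordinate. Assume that on every product of non-empty subsets of the $S_i$, each point that has no better neighbor is a maximum of $\Phi$. Then a randomized algorithm finds a maximum of $\Phi$ in expected time $e^{O(\log m+\sqrt{d\log m})}$, given an oracle that compares the values of $\Phi$ at neighbors.
\end{thm}

\begin{thm}\label{thm:alg}
Let $\vphi$ be positionally determined, and let $\psi$ be as in Theorem~\ref{thm:main}(c). Suppose that an oracle compares $\psi(xu^\omega)$ and $\psi(yv^\omega)$ for given $x,u,y,v$. Then an equilibrium of positional strategies for $\vphi$, in a game graph with $n$ nodes and $m$ edges, can be found in expected time $e^{O(\log m+\sqrt{n\log m})}$. All queries use words of length $O(n)$.
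\end{thm}
\begin{proof}
We find Max's strategy; Min's is found symmetrically. Let $S_i$ be the set of edges from the $i$th node of Max, and let $\Phi(\sigma)=\sum_q\x^\sigma_q$. If $\sigma$ has no better neighbor, then $\x^\sigma$ solves Bellman's equations, by Lemma~\ref{lem:switch}. Every strategy can be improved until its vector is the unique solution, so such a $\sigma$ maximizes $\Phi$. It chooses tight edges, as Proposition~\ref{prop:bellman} requires. The same argument applies to subgraphs, so $\Phi$ satisfies the assumption of Theorem~\ref{thm:BV}.

It remains to compare neighbors $\sigma$ and $\sigma'$. Consider the subgraph in which they are the only positional strategies of Max. There, one of $\x^\sigma,\x^{\sigma'}$ solves Bellman's equations and dominates the other. So it suffices to compare the two vectors in each coordinate. This takes $n$ queries once we know the lassos that attain the coordinates.

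If Min has no choices, then these lassos are the plays themselves. This proves the theorem when only one player has choices. In general, we find the lassos by running this one-player algorithm for Min against $\sigma$ and against $\sigma'$. This changes only the constant in the exponent.
\end{proof}

The oracle of~\cite{K23} compares words with respect to $\preceq$. Ours compares them in a finer preorder. An algorithm that works for all payoffs at once, as both of these do, cannot avoid such a refinement.

\begin{prop}
For every $n\ge2$ there are a game graph with $n$ nodes and $2n$ edges, and $2^n$ positionally determined payoffs on an alphabet of size $2n$, with the following property. Suppose that one of these payoffs is chosen uniformly at random. Then a randomized algorithm that makes at most $k$ comparisons of ultimately periodic words with respect to $\preceq$ finds an optimal positional strategy of Max with probability at most $(2k+1)/2^n$.
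\end{prop}
\begin{proof}
Let $A=\mathbb{Z}_n\times\{0,1\}$. The nodes are the elements of $\mathbb{Z}_n$, all owned by Max. There are two edges from $i$ to $i+1$, labeled by $(i,0)$ and $(i,1)$. Let $\mathbf{e}_i$ be the standard basis of $\mathbb{Z}^n$, and order $\mathbb{Z}^n\times\mathbb{Z}$ lexicographically. For $b\in\{0,1\}^n$, give the letter $(i,j)$ the weight $(\mathbf{e}_i-\mathbf{e}_{i+1},\,-|j-b_i|)$. Let $\vphi_b(xu^\omega)$ be $1$ if the total weight of $u$ is non-negative, and $0$ otherwise. By Lemma~\ref{lem:extend} and Theorem~\ref{thm:main}, this extends to a positionally determined payoff. Its preorder $\preceq$ simply compares the values of $\vphi_b$. The only optimal positional strategy takes the edges $(i,b_i)$.

Let $\vphi_*(xu^\omega)$ be $1$ if the $\mathbb{Z}^n$-part of the weight of $u$ is positive, and $0$ otherwise. If $\vphi_b$ and $\vphi_*$ differ at $xu^\omega$, then $u$ has weight zero. In this case $u$ contains all the letters $(i,b_i)$ and no others, so it determines $b$. Fix the random bits of the algorithm, and answer its first $k$ queries according to $\vphi_*$. For all but at most $2k$ values of $b$, the run with $\vphi_b$ is the same. Its output is correct for at most one of these values.
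\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that positional determinacy can always be established by Bellman's equations and by strategy improvement, as asked in~\cite{K23}. Our construction of the base is not effective, however. It uses Zorn's lemma, and Theorem~\ref{thm:alg} assumes access to the resulting order. For which natural classes of payoffs can this order be computed efficiently?

Strongly polynomial algorithms for mean-payoff games have recently been announced; see~\cite{Comin} and the references there. They go through discounted games, and Proposition~\ref{prop:notcont} rules out such a reduction for general positionally determined payoffs. We do not know whether the bound of Theorem~\ref{thm:alg} can be made polynomial, even for games with weights in a totally ordered group.

Finally, we have used positionality for both players throughout. It would be interesting to have a similar description of the payoffs that are positional on finite graphs for Max alone.

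\end{document}
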